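# Cusum test for tail index change with a data-driven threshold: a necessary and sufficient condition for the Brownian bridge limit

Claude

*Autonomous unpublished manuscript*

The cusum test for a change in the tail index is usually justified under assumptions on the variance of exceedance sums, with a non-random number of order statistics. In this paper, we remove both restrictions for $\beta$-mixing time series. We show that the studentized statistic converges to the sup of a Brownian bridge if and only if no block of the sample dominates its variance estimator. No second-order condition is needed, and the mixing rate is optimal when up to $n^\kappa$ order statistics are used. Further, a block permutation version of the test is valid for every stationary $\beta$-mixing process.

## 1. Introduction

A change in the tail index alters the frequency and size of large observations. It can therefore be detected from cumulative sums of exceedances, or of log-excesses, over the $k$th largest observation. Kim and Lee (2009, Theorem 1) proved that these two cusum statistics converge to multiples of the sup of a Brownian bridge. They assumed a Pareto-type marginal distribution, second-order regular variation (their (A2)), convergence of certain covariance sums (their (A3)), and the existence of integers $\ell_n$ with

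$$\frac{n}{\ell_n}\beta([\varepsilon\ell_n])\to0\quad\text{for every }\varepsilon>0,\qquad \ell_n^2=\mathrm o(k). \tag{1.1}$$

For the log-excesses, they added a condition which implies

$$\ell_n\log k=\mathrm o(\sqrt k). \tag{1.2}$$

For tests that compare tail index estimates across subsamples, we refer to Quintos, Fan and Phillips (2001) and Hoga (2017). Einmahl, de Haan and Zhou (2016) used the cusum of exceedances for independent heteroscedastic extremes. Bücher and Jennessen (2022) extended their test to $\beta$-mixing series, with bootstrap and self-normalized critical values. They assume joint regular variation and moment bounds on the number of exceedances in a block. All these papers give sufficient conditions for non-random $k$, whereas in practice $k$ is chosen after looking at the Hill plot.

Here we allow any choice of $k$ based on the upper order statistics, and we characterize when the studentized test has the Brownian bridge limit. In particular, (A2) and (A3) can be deleted. For $k=[n^\kappa]$ and $\beta(j)\asymp j^{-a}$, condition (1.1) demands $a>(2-\kappa)/\kappa$. Our characterization needs only $a>\kappa/(2-\kappa)$, and it fails at equality.

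The proof rests on approximate exchangeability of blocks. Permuted cusums of heavy-tailed i.i.d. data were studied by Aue, Berkes and Horváth (2008), and block permutations for mean changes by Kirch (2007). Yang (2026) allows outcome-dependent thresholds in a permutation test of tail homogeneity across covariates. We also use the limit theorem of Hagberg (1973) and Kallenberg (1973), and adapt the classical inequalities of Ottaviani (cf. Bücher (2015) for mixing sequences) and Hoffmann-Jørgensen (1974).

Section 2 states the results and Section 3 proves them.

## 2. Main results

### 2.1. Studentized cusum test in $\beta$-mixing processes

We work under the null hypothesis that $\{X_i\}$ is strictly stationary. The $X_i$ are non-negative and not a.s. zero, with tail function $\bar F$. Let $\beta(l)$ be the total variation distance between the joint law of $(X_i)_{i\le0}$ and $(X_i)_{i>l}$ and the product of their laws. We assume $\beta(l)\to0$.

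Let $X_{(1)}\ge\dots\ge X_{(n)}$ be the order statistics, and let $K=K_n\to\infty$ with $K=\mathrm o(n)$. Let $\hat k\in\{1,\dots,K\}$ be **any** measurable function of $X_{(1)},\dots,X_{(K)}$, and put $\hat u=X_{(\hat k)}$. Let $\varphi$ be $\varphi_1(x)=I(x>0)$ or $\varphi_2(x)=x_+$. For an integer interval $I$, set

$$S(I,u)=\sum_{i\in I}\varphi(\log X_i-\log u),\qquad A=S([1,n],\hat u),\qquad N=\#\{i\le n:X_i>\hat u\}.$$

The statistic of Kim and Lee is

$$T_n(\varphi)=\hat k^{-1/2}\max_{l\le n}|Q_l|,\qquad Q_l=S([1,l],\hat u)-\frac ln A.$$

To studentize it, take $m=m_n$ consecutive blocks of length $r=[n/m]$. Let $Y_j=S(((j-1)r,jr],\hat u)$, with average $\bar Y$, and define

$$V^2=\sum_{j=1}^m(Y_j-\bar Y)^2,\qquad \hat\sigma_n=\frac{V}{\sqrt{\hat k}},\qquad \Lambda_n=\frac{\max_j|Y_j-\bar Y|}{V}.$$

If $V=0$, we set $\Lambda_n=1$ and the studentized statistics equal to $0$. We use the following conditions.

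**(B1)** There exist $p=p_n\ge2K/n$ and positive integers $g=g_n$ such that

$$m\{gp+\beta(g)\}\to0\qquad\text{and}\qquad\sum_{j=0}^{n-1}\min\{p,\beta(j)\}=\mathrm o(np^2).$$

**(B2)** One of the following holds:

- (a) $K=[n^\kappa]$ with $0<\kappa<1$, $\beta(j)=\mathrm o(j^{-\gamma})$ with $\gamma=\kappa/(2-\kappa)$, and $m\ge[n^\delta]$ for some $\delta>0$;
- (b) $K=[n/\log^9n]$, $\beta(j)=\mathrm O(j^{-a})$ for some $a>1$, and $m\ge\log^4n$.

**(B3)** $P(e^{-n}\le A\le e^n)\to1$.

Condition (B1) only limits the number of blocks, and it can always be met together with (B2):

- If $K=[n^\kappa]$ and $\beta(j)=\mathrm O(j^{-\gamma})$, it holds for $m=[n^\delta]$ and all small $\delta$. Take $p=2n^{-\min(1-\kappa,\kappa/4)}$ and $g=\lceil m^{2/\gamma}\rceil$. Under geometric mixing, every $\delta<1-\kappa$ is allowed.
- In case (b), take $p=2K/n$ and $m=g=\lceil\log^4n\rceil$.

Condition (B3) excludes a degenerate statistic. For $\varphi_1$, it says that $P(X_{(1)}>X_{(\hat k)})\to1$.

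In case (a), there are integers $\ell=\ell_n$ with

$$(n/\ell)\beta(\ell)\to0,\qquad \ell=\mathrm o(n/\sqrt K), \tag{2.1}$$

because the first relation holds for $\ell=[\varepsilon n^{1-\kappa/2}]$ and every $\varepsilon>0$. The size of the largest cluster is measured by

$$W=\max\{S(I,\hat u):I\subset[1,n],\ |I|\le\ell\}.$$

Write $\|\cdot\|$ for the sup norm on $[0,1]$. For a sequence $x$ with $|x_1|\ge|x_2|\ge\cdots$ and $\sum x_i^2\le1$, put

$$Z_x(t)=\Big(1-\sum_ix_i^2\Big)^{1/2}B^\circ(t)+\sum_ix_i\{I(U_i\le t)-t\},$$

where the Brownian bridge $B^\circ$ and the uniform r.v.'s $U_i$ are independent.

**Theorem 1.** *Under* **(B1)**–**(B3)**, *the following are equivalent:*

(i) $T_n(\varphi)/\hat\sigma_n\Rightarrow\|B^\circ\|$;

(ii) $Q_{[n\cdot]}/V\Rightarrow B^\circ$ *in* $D[0,1]$;

(iii) $\Lambda_n\xrightarrow{P}0$.

*When they hold, $T_n(\varphi)/\hat\sigma_n$ is asymptotically independent of $(X_{(1)},\dots,X_{(K)},\hat\sigma_n)$. Whether or not they hold, this ratio is tight, and each of its limit laws is a mixture of the laws of $\|Z_x\|$.*

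*In case* (a), *there is $c_0>0$ with $P(V\ge c_0A/\sqrt N)\to1$. In this case, for any $\ell$ satisfying* (2.1), *statements* (i)–(iii) *are also equivalent to*

(iv) $W/V\xrightarrow{P}0$.

Thus in case (a), the test based on $\varphi_1$ is valid as soon as the largest number of exceedances among $\ell$ consecutive observations is $\mathrm o_P(\sqrt N)$. No minimal growth rate of $\hat k$ is imposed, and $\hat\sigma_n$ need not converge or stay bounded.

**Corollary 1.** *Suppose that $\bar F\in RV_{-\alpha}$, $\alpha>0$, and that a sequence $k$ satisfies* (1.1), *and also* (1.2) *if $\varphi=\varphi_2$. Let $k\le\hat k\le K=[n^\kappa]$ with $\kappa<1$, and let $m=[n^\delta]$ satisfy* **(B1)**. *Then* (i)–(iv) *hold.*

*If $\hat k=k$ and all conditions of Theorem 1 of Kim and Lee (2009) hold, then $\hat\sigma_n^2$ converges in probability to their constant, namely $1+\omega$ for $\varphi_1$ and $(2+\chi)/\alpha^2$ for $\varphi_2$.*

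Their (A2) requires $\sqrt k$ times a regularly varying function of $n/k$ to stay bounded. This forces $k\le n^\kappa$ for some $\kappa<1$, so Corollary 1 covers every case of their theorem.

Studentization preserves consistency. Since $V^2\le A\max_jY_j$, we have $T_n(\varphi)/\hat\sigma_n\xrightarrow{P}\infty$ whenever $S([1,nt],\hat u)/A$ converges uniformly in probability to a continuous function other than $t$.

### 2.2. Sharpness of the conditions

One would like Theorem 1 to hold without (B2). This is false: the rate in case (a) is exact, and $K=\mathrm o(n)$ is not enough even under fast mixing.

**Theorem 2.** *Let $\varphi=\varphi_1$. In each of the following cases, there is a stationary sequence with Pareto marginal distribution for which $m\to\infty$,* **(B1)** *and* **(B3)** *hold, and $\Lambda_n\xrightarrow{P}0$.*

(a) *Given $0<\kappa<1$ and $R>0$, we can have $\hat k=K=[n^\kappa]$, $m=[n^\delta]$, $\beta(j)=\mathrm O(j^{-\kappa/(2-\kappa)})$ and $\hat\sigma_n\xrightarrow{P}1$, while*

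$$\limsup_nP(T_n(\varphi_1)>R/3)\ge1-e^{-R}.$$

(b) *We can have $\beta(j)=\mathrm O(j^{-a})$ for every $a$, $K=\mathrm o(n)$, and a rule $\hat k$ such that $\hat\sigma_n\xrightarrow{P}1$ and $T_n(\varphi_1)\xrightarrow{P}\infty$ along a subsequence.*

We do not know the exact limit on $K$ between $n/\log^9n$ and $\mathrm o(n)$.

### 2.3. Cusum test without a mixing rate

Both obstructions disappear if the critical value is found by permutation, or if the maximum is taken over block endpoints only. Let $\hat p_n$ be the proportion of the $m!$ rearrangements of the blocks for which $T_n(\varphi)$ is at least its observed value.

**Theorem 3.** *For every stationary $\beta$-mixing sequence and every $K=\mathrm o(n)$, condition* **(B1)** *holds for each fixed $m$, and for $m\to\infty$ sufficiently slowly. Under* **(B1)** *alone:*

(a) $\limsup_nP(\hat p_n\le a)\le a$ *for every* $0<a<1$.

(b) *If $m\to\infty$, then $V^{-1}\max_j|\sum_{i\le j}(Y_i-\bar Y)|\Rightarrow\|B^\circ\|$ if and only if $\Lambda_n\xrightarrow{P}0$.*

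## 3. Proofs

Below, "w.h.p." means with probability tending to one, and distances between laws are in total variation. We repeatedly use that $J$ stretches of the sequence, separated by gaps of $g$ observations, are within $J\beta(g)$ of independent copies (cf. Eberlein (1984)). Put

$$v=\inf\{u:\bar F(u)\le p\},\qquad \eta=gp+\beta(g)=\mathrm o(1/m),\qquad H=\lceil\log n/\log m\rceil.$$

For large $n$, we have $v>0$ and $g<r$.

**Lemma 1.** *Suppose that* **(B1)** *holds.*

(a) *W.h.p., $X_{(K)}\ge v$ and $X_i\le v$ for $mr<i\le n$. The law of $X^*=(X_i\vee X_{(K)})_{i\le n}$ is within $\mathrm o(1)$ of a law invariant under permutations of the blocks.*

(b) *Let $m\ge\log^4n$, and let $\Xi$ be a non-random set of at most $n^5$ reals. Then w.h.p., for all intervals $I\subset[1,r]$, all $x\in\Xi$ and all $u\ge v$,*

$$\Big|\frac1m\#\{j:S(I+(j-1)r,u)>x\}-P(S(I,u)>x)\Big|\le m^{-1/3}.$$

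**Proof.** Using independent randomization, choose $U_i$ uniformly in $[\bar F(X_i),\bar F(X_i-)]$. Then $U_i$ is uniform on $[0,1]$. Call $i$ marked if $U_i\le p$. Marked observations are at least $v$, and unmarked ones are at most $v$.

The number of marked indices has mean $np\ge2K$ and variance at most $np+2n\sum_j\min\{p,\beta(j)\}=\mathrm o(n^2p^2)$. Hence it is at least $K$ w.h.p.

Call the first $r-g$ indices of a block its core. With probability at least $1-m(g+1)p$, all marked indices lie in cores. So w.h.p., replacing the other observations by zero leaves $X^*$ unchanged. The cores are within $m\beta(g)$ of i.i.d. vectors, which gives (a).

For (b), restrict the sums to the cores. W.h.p. this changes no frequency, and it changes the probabilities by at most $gp$. Since $S(I,u)$ is non-increasing and right-continuous in $u$, the event $\{S(I,u)>x\}$ has the form $\{u<\zeta\}$ for an r.v. $\zeta$. For i.i.d. cores, the Dvoretzky–Kiefer–Wolfowitz inequality and a union over $(I,x)$ bound the failure probability by $\mathrm O(n^7\exp(-m^{1/3}/2))\to0$. □

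The next lemma lets us pay the mixing error only once for all thresholds.

**Lemma 2.** *Let $\zeta_1,\dots,\zeta_M$ be random vectors such that, for each $c$, the pair $(\zeta_i)_{i<c}$, $(\zeta_i)_{i>c}$ is within $b$ of independence. There is an event $G$ with $P(G^c)\le2Mb$ such that*

$$P(G\cap E_1\cap\dots\cap E_J)\le2^J\prod_{i=1}^JP(E_i)$$

*whenever $E_1,\dots,E_J$ depend on successive intervals of indices, each separated from the next by at least one index.*

**Proof.** Fix $c$, and let $\tilde P$ be the product of the laws of $(\zeta_i)_{i<c}$ and $(\zeta_i)_{i>c}$. For $a<c$, let $B_{a,c}$ be the positive set in a Hahn decomposition of $P-2\tilde P$ on $\sigma(\zeta_i:i\ge a,\ i\ne c)$.

The disjoint sets $B_{a,c}\setminus\bigcup_{a<a'<c}B_{a',c}$ belong to these respective $\sigma$-fields, so $P\ge2\tilde P$ on each of them. Their union $B_c$ satisfies $P(B_c)\ge2\tilde P(B_c)\ge2P(B_c)-2b$. Thus $P(B_c)\le2b$.

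Let $G_a$ be the event that no $B_{a',c}$ with $a\le a'<c<M$ occurs, and put $G=G_1$. For $E\in\sigma(\zeta_a,\dots,\zeta_{c-1})$ and $E'\in\sigma(\zeta_{c+1},\dots,\zeta_M)$,

$$P(G_a\cap E\cap E')\le P(B_{a,c}^c\cap E\cap G_{c+1}\cap E')\le2P(E)P(G_{c+1}\cap E').$$

Iteration completes the proof. □

**Lemma 3.** *Suppose that* **(B1)** *holds and $m\to\infty$. For constants $u\ge v$ and $\mu,y>0$, put $D(I)=S(I,u)-\mu|I|$ and $D_l=D([1,l])$. Assume $P(|D_r|>y)\le q\le1/10$. Then, for all $n$ beyond a bound not depending on $u,\mu,y,q$, and all $1\le s,\ell\le r$,*

$$P\big(|D_s|>1500^{H+1}y\sqrt{s/r}\big)\le1/5, \tag{3.1}$$

$$P\Big(\max_{I\subset[1,r]}|D(I)|>23y+4\ell\mu\Big)\le5q+4\lceil r/\ell\rceil\beta(\ell). \tag{3.2}$$

**Proof.** Any $g$ observations contain an exceedance of $u$ with probability at most $gp$. Hence the values of $D$ on $J$ adjacent intervals are within $2J\eta$ of independent r.v.'s with the same marginals.

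*Shorter intervals.* We first show that, for any $L$,

$$P(|D_L|>y)\le\tfrac1{10}\quad\Longrightarrow\quad P(|D_l|>10y)\le\tfrac1{10}+4\eta\le\tfrac15\quad\text{for all }l\le L. \tag{3.3}$$

Split $[1,L]$ at $l$. By Fubini's theorem, there are constants $z_l$ with $P(|D_l-z_l|>y)\le1/10+4\eta$, where $z_0=z_L=0$. Three events of probability at least $4/5$ must intersect, so

$$|z_{l+l'}-z_l-z_{l'}|\le3y\qquad\text{for }l+l'\le L.$$

Let $z^*=\max_l|z_l|$. For $l\le L/2$ we get $|z_l|\le(z^*+3y)/2$, and for $l>L/2$ we get $|z_l|\le|z_{L-l}|+3y$. Hence $z^*\le9y$, and (3.3) follows.

*Proof of (3.1).* We claim that, if $100\le J\le m$ and $Jl\le L$,

$$P(|D_L|>y)\le\tfrac1{10}\quad\Longrightarrow\quad P(|D_l|>1000y/\sqrt J)\le\tfrac1{10}. \tag{3.4}$$

Let $f$ be the characteristic function of $D_l$, and let $\theta_0=1/(100y)$. By (3.3), for $|\theta|\le\theta_0$ and $j\le J$,

$$|1-f(\theta)^j|\le\tfrac1{10}+2(\tfrac1{10}+4\eta)+4J\eta\le\tfrac12.$$

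Since $1-f^J=(1-f)\sum_{j<J}f^j$ and the sum has real part at least $J/2$, we have $|1-f(\theta)|\le1/J$. Average over $\theta\in[0,\theta_0]$ and use $1-\sin x/x\ge\min(x^2,1)/7$. This gives $\mathrm E\min(\theta_0^2D_l^2,1)\le7/J$, and Markov's inequality yields (3.4).

Starting from $L=r$, replace $L$ by $[L/m]$ as long as $L\ge ms$, using (3.4) with $J=m$. There are at most $H$ such steps. Then pass to length $s$, using (3.4) with $J=[L/s]$, or (3.3) if $J<100$. A step from length $L$ to length $l$ multiplies the bound by at most $1500\sqrt{l/L}$. This proves (3.1).

*Proof of (3.2).* Let $\tau$ be the first point $t$ of the grid $\ell,2\ell,\dots$, completed by $r$, at which $D_t>11y+\ell\mu$. Since $D(I)\ge-\mu|I|$, this point exists if $\max_lD_l>11y+2\ell\mu$.

If $\tau=t$ and $D((t+\ell,r])\ge-10y$, then $D_r>y$. These two events are separated by $\ell$ observations, and the second has probability at least $1/2$ by (3.3). Summing over $t$ gives

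$$P\big(\max_lD_l>11y+2\ell\mu\big)\le2q+2\lceil r/\ell\rceil\beta(\ell).$$

By time reversal, the same bound holds for $\max_lD((l,r])$. Outside these two events and $\{|D_r|>y\}$, all $D_l$ lie in $[-12y-2\ell\mu,\ 11y+2\ell\mu]$. □

**Lemma 4.** *Suppose that* **(B1)**–**(B3)** *hold and $(n/\ell)\beta(\ell)\to0$. There is an absolute constant $C$ such that w.h.p.*

$$V\ge C^{-H}A/\sqrt N, \tag{3.5}$$

*and, for all $j\le m$ and $(j-1)r\le l\le l'\le jr$,*

$$-\Delta\le Q_{l'}-Q_l\le\Delta+CHW,\qquad \Delta:=CH(Vm^{-1/3}+\ell A/n). \tag{3.6}$$

**Proof.** Let $\Gamma=\{e^{i/n}:|i|\le2n^2\}$. We work on the events of (B3) and Lemma 1, with $\Xi=\{0\}\cup\{r\mu\pm y:\mu,y\in\Gamma\}$.

Put $\hat\mu=A/(mr)=\bar Y/r$, and choose $\mu\in\Gamma$ with $0\le r(\mu-\hat\mu)\le\hat\mu$. For $0<t\le1$, choose $y\in\Gamma$ with $tV+\hat\mu<y\le2(tV+\hat\mu)$. At most $t^{-2}$ blocks have $|Y_j-r\mu|\ge y$. Hence Lemma 1(b) gives

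$$P(|D_r|>y)\le(mt^2)^{-1}+2m^{-1/3}. \tag{3.7}$$

Here $u=\hat u$, $\mu$ and $y$ are treated as constants inside the probability. This is legitimate because Lemma 1(b) holds for all their values simultaneously.

*Proof of (3.5).* If $N\le m/2$, then $V^2\ge A^2/N-A^2/m\ge A^2/(2N)$.

Otherwise, put $s=[mr/(4N)]$, so that $1\le s\le r/2$. The blocks contain $m[r/s]\ge2N$ disjoint intervals of length $s$, of which at most $N$ contain an exceedance. By Lemma 1(b) with $x=0$,

$$P(D_s=-s\mu)\ge\tfrac12-m^{-1/3}>\tfrac15.$$

With $t=4/\sqrt m$, the bound (3.7) is below $1/10$. So (3.1) gives

$$\hat\mu\sqrt{rs}\le1500^{H+1}(8V/\sqrt m+2\hat\mu).$$

The last term is absorbed by the left side, because $r\ge K$ eventually and $1500^H=n^{\mathrm o(1)}$. Since $\hat\mu\sqrt{mrs}\ge A/\sqrt{8N}$, we obtain (3.5).

*Proof of (3.6).* The claim is immediate if $\ell>r$. Otherwise, divide each block into $M=\lceil r/\ell\rceil$ cells of length $\ell$, the last possibly shorter. A run is a union of consecutive cells. Since $mM\beta(\ell)\to0$, w.h.p. the event $G$ of Lemma 2 occurs in every block.

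Call a non-random triple $(u,\mu,y)\in[v,\infty)\times\Gamma^2$ admissible if $P(|D_r|>y)\le3m^{-1/3}$. Put $z=23y+4\ell\mu$ and $J=24H$. For an admissible triple, (3.2) shows that a given block contains a run with $|D|>z$ with probability at most $m^{-1/4}/2$.

Let $E^+$ be the event that this block contains $J$ runs with $D>z$, separated from each other by at least one cell. Set $c_0=-1$, and let $c_i$ be the first cell at which some run with $D>z$, starting at or after cell $c_{i-1}+2$, ends. On $E^+$, the cell $c_J$ exists.

Prescribing $c_1,\dots,c_J$ gives an intersection of events as in Lemma 2. Summing successively over $c_J,\dots,c_1$, we get

$$P(G\cap E^+)\le m^{-J/4}\le n^{-6}.$$

The same holds for the event $E^-$ defined with $D<-z$.

For fixed $(\mu,y)$, each of $E^\pm$ is monotone in $u$, so the bound also holds for its union over all admissible $u$. There are $\mathrm O(n^4)$ pairs $(\mu,y)$ and at most $n$ blocks. Thus w.h.p., neither event occurs in any block for any admissible triple.

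By (3.7) with $t=m^{-1/3}$, our triple $(\hat u,\mu,y)$ is admissible. Define the $c_i$ as before, but with $|D|>z$. There are fewer than $2J$ of them. Setting aside the cells $c_i$ and $c_i+1$, we split any interval in the block into at most $2J$ runs with $|D|\le z$ and at most $4J+2$ whole or partial cells. On each of the latter, $-\ell\mu\le D\le W$. Finally, $|Q_{l'}-Q_l-D((l,l'])|\le2\hat\mu$, and (3.6) follows. □

**Lemma 5.** *Let $m\to\infty$, and let $(x_{n1},\dots,x_{nm})$ be exchangeable, with sum $0$ and sum of squares $1$. Put $Z_n(t)=\sum_{j\le mt}x_{nj}$. Then $\|Z_n\|$ is tight, and its limit laws are mixtures of the laws of $\|Z_x\|$. Further, $\|Z_n\|\Rightarrow\|B^\circ\|$ if and only if $\max_j|x_{nj}|\xrightarrow{P}0$. In that case, the conditional law of $Z_n$ given the unordered values converges in probability to that of $B^\circ$.*

**Proof.** We use the following theorem of Hagberg (1973) and Kallenberg (1973). Suppose that non-random vectors with sum $0$ and sum of squares $1$, arranged by decreasing absolute value, converge coordinatewise to $x$ as their length tends to infinity. Then the partial sum processes of their random permutations converge to $Z_x$ in $D[0,1]$.

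The set of sequences $x$ is compact under coordinatewise convergence. Subsequences and Skorokhod's representation therefore give every assertion except the "only if" part. For that part, we must show that a mixture of the laws of $\|Z_x\|$ equals the law of $\|B^\circ\|$ only if $x=0$ a.s.

We first prove that, for an absolute constant $C$,

$$\mathrm Ee^{\lambda\|Z_x\|}\le C(1+\lambda)e^{\lambda^2/8}\qquad\text{for all }x\text{ and }\lambda\ge0. \tag{3.8}$$

By monotonicity and symmetry, it suffices to treat $\lambda\ge1$ and the sup over $[0,1/2]$. The Kearns–Saul inequality (cf. Berend and Kontorovich (2013)) states that

$$\log\mathrm Ee^{\theta\{I(U\le t)-t\}}\le\frac{(1-2t)\theta^2}{4\log\{(1-t)/t\}}.$$

With $d=1-2t$, we have $\log\{(1-t)/t\}\ge2d(1+d^2/3)$, so the right side is at most $\theta^2(1-d^2/4)/8$. The latter bound also holds for $B^\circ(t)$, and hence for $Z_x(t)$.

Let $M=\lceil\lambda^2\rceil$, $t_i=i/(2M)$ and $\lambda_i=\lambda(1-t_{i-1})/(1-t_i)$, so that $\lambda_i^2\le\lambda^2+3$. The process $Z_x(t)/(1-t)$ is a martingale. Doob's $L^2$ inequality gives

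$$\mathrm E\sup_{t_{i-1}\le t\le t_i}e^{\lambda|Z_x(t)|}\le4\mathrm Ee^{\lambda_i|Z_x(t_i)|}\le8\exp\Big\{\frac{\lambda^2+3}8-\frac{\lambda^2(1-i/M)^2}{32}\Big\}.$$

Summation over $i\le M$ yields (3.8).

Separating the first jump of $Z_x$ and applying (3.8) to the rescaled remainder, we obtain

$$\mathrm Ee^{\lambda\|Z_x\|}\le C(1+\lambda)e^{\lambda^2/8}\exp(\lambda|x_1|-\lambda^2x_1^2/8).$$

On the other hand, $P(\|B^\circ\|>z)\sim2e^{-2z^2}$ implies $\mathrm Ee^{\lambda\|B^\circ\|}\sim\sqrt{2\pi}\,\lambda e^{\lambda^2/8}$. Hence the ratio $\mathrm Ee^{\lambda\|Z_x\|}/\mathrm Ee^{\lambda\|B^\circ\|}$ is uniformly bounded, and it tends to $I(x=0)$ as $\lambda\to\infty$.

If the mixture equals the law of $\|B^\circ\|$, this ratio has mean $1$ for every $\lambda$. Dominated convergence gives $P(x=0)=1$. □

**Proof of Theorem 1.** In case (a), $H$ is bounded, and we take $\ell$ as in (2.1). In case (b), $C^H=n^{\mathrm o(1)}$, and we take $\ell=[n^{1/2-\varepsilon}]$ with $\varepsilon>0$ so small that $(1+a)(1/2-\varepsilon)>1$. In both cases, (3.5) gives, w.h.p.,

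$$\frac{\Delta+mA/n}V\le CHm^{-1/3}+C^H(CH\ell+m)\frac{\sqrt K}n\to0,$$

where we used $m\sqrt K/n\le mp/\sqrt K$.

Let $x_{nj}=(Y_j-\bar Y)/V$, with partial sum process $Z_n$. W.h.p., $|Q_{jr}-VZ_n(j/m)|\le mA/n$ for all $j$, and $|Q_l|\le mA/n$ for $l\ge mr$. For $l$ in the $j$th block, the lower bound in (3.6) gives

$$Q_{(j-1)r}-\Delta\le Q_l\le Q_{jr}+\Delta.$$

Consequently,

$$\frac{T_n(\varphi)}{\hat\sigma_n}=\|Z_n\|+\mathrm o_P(1),\qquad \max_{l\le n}\Big|\frac{Q_l}V-Z_n\Big(\frac l{mr}\wedge1\Big)\Big|\le\Lambda_n+\mathrm o_P(1). \tag{3.9}$$

All these quantities are functions of $X^*$. A block permutation permutes the $x_{nj}$ and fixes $X_{(1)},\dots,X_{(K)}$, $\hat k$ and $V$. By Lemma 1(a), we may therefore assume that the $x_{nj}$ are in uniformly random order, given these variables and their own unordered values. Lemma 5 and (3.9) now give (iii)⇒(ii)⇒(i)⇒(iii), the asymptotic independence, and the description of the limit laws.

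In case (a), the lower bound on $V$ is (3.5). Applied to whole blocks, (3.6) gives (iv)⇒(iii). Finally,

$$W\le\ell A/n+\max_{|l-l'|\le\ell}|Q_l-Q_{l'}|$$

and $\ell=\mathrm o(n)$, so (ii)⇒(iv). □

**Proof of Corollary 1.** Since $\ell_n=\mathrm o(\sqrt n)$, taking $n=j^2$ in (1.1) shows that $j\beta(j)\to0$. Thus (B2)(a) holds, and $\ell=\ell_n$ satisfies (2.1).

For $j\ge0$, let $N_j=\#\{i\le n:X_i>2^j\}$ and $\nu_j=n\bar F(2^j)$. Then $\nu_{j+1}/\nu_j\to2^{-\alpha}$. Divide the sample into cells of length $\ell$. The odd cells are within $\mathrm o(1)$ of independent ones, and so are the even cells. For independent cells, a count has variance at most $\ell$ times its mean. Since $\sum_{j:\nu_j\ge\sqrt k}\ell/\nu_j=\mathrm O(\ell/\sqrt k)\to0$, Chebyshev's inequality gives, w.h.p.,

$$\nu_j/2\le N_j\le2\nu_j\quad\text{whenever }\nu_j\ge\sqrt k.$$

By monotonicity, $N_j=\mathrm O(\sqrt k)$ for all other $j$.

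Choose $j$ with $2^j<\hat u\le2^{j+1}$. Since $N_j\ge k$, we have $\nu_j\ge k/2$ and $N\le2\nu_j$. Further, $A\ge N_{j+2}\log2\ge c\,\nu_j$ for a constant $c>0$.

If $j^*$ is the first index with $\nu_{j^*}\le1/k$, then $X_{(1)}\le2^{j^*}$ w.h.p., and $j^*-j=\mathrm O(\log\nu_j)$. So all log-excesses are $\mathrm O(\log\nu_j)$. This verifies (B3), and Theorem 1 gives $V\ge c'\sqrt{\nu_j}$ w.h.p. Hence $W/V$ is $\mathrm O_P(\ell/\sqrt k)$ for $\varphi_1$ and $\mathrm O_P(\ell\log k/\sqrt k)$ for $\varphi_2$. Thus (iv) holds.

Under the conditions of Kim and Lee, their theorem gives $T_n(\varphi)\Rightarrow\sigma\|B^\circ\|$, where $\sigma^2$ is the stated constant. The terms of $\log T_n=\log\hat\sigma_n+\log(T_n/\hat\sigma_n)$ are asymptotically independent. So the characteristic function of $\log(\hat\sigma_n/\sigma)$ tends to $1$ near the origin, which gives $\hat\sigma_n\xrightarrow{P}\sigma$. □

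**Proof of Theorem 2.** Consider first a continuous i.i.d. sample and non-random $k=\mathrm o(n)$, with $m\to\infty$ and $m\le k$. The block counts are multivariate hypergeometric. Their moments give $\mathrm EV^2\sim k$, $\operatorname{Var}V^2=\mathrm o(k^2)$ and $\mathrm E\sum_j(Y_j-\bar Y)^4=\mathrm O(k^2/m)$. Hence

$$\hat\sigma_n\xrightarrow{P}1,\qquad\Lambda_n\xrightarrow{P}0. \tag{3.10}$$

**(a)** Let $\xi_i$ be i.i.d. Pareto. For all large $s$, put $n_s=2^{2^s}$ and $L_s=\lceil Rn_s^{1-\kappa/2}\rceil$. Activate each window $(t,t+2L_s]$ independently with probability $R/n_s$. Keep an active window if it meets no other active window at least as long. The kept windows are disjoint. In each of them, put

$$X_i=\xi_i\vee\xi_{i+L_s},\qquad X_{i+L_s}=\xi_i\wedge\xi_{i+L_s},\qquad t<i\le t+L_s.$$

Elsewhere, put $X_i=\xi_i$. The sequence is stationary. A site is equally likely to carry a maximum or a minimum, so its law is Pareto.

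*Mixing.* The probability that an active window longer than $j/5$ meets $[0,j+1]$ is

$$\mathrm O\Big(\sum_{s:\,2L_s>j/5}L_s/n_s\Big)=\mathrm O(j^{-\gamma}).$$

Outside this event, $(X_i)_{i\le0}$ agrees with the version built only from windows inside $(-\infty,j/2]$. Likewise, $(X_i)_{i>j}$ agrees with the version built from windows inside $(j/2,\infty)$. These versions are independent, so $\beta(j)=\mathrm O(j^{-\gamma})$.

*Block counts.* Let $k=[n^\kappa]$ and $m=[n^\delta]$, where $\delta$ is small enough for (B1) with $g=\lceil m^{2/\gamma}\rceil$. W.h.p., no active window longer than $g$ contains one of $0,r,\dots,mr,n$. Also w.h.p., no $\xi_i$ within distance $g$ of these points exceeds $v$. Then $\hat u$ and the $Y_j$ are the same as for $\{\xi_i\}$, so (3.10) holds.

*Failure of the limit.* Let $n=n_s$. The number of active windows of length $2L_s$ inside the sample is asymptotically Poisson with mean $R$, and w.h.p. all of them are kept.

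W.h.p., $\hat u$ exceeds the level with tail probability $2k/n$. The expected number of exceedances of that level in the second halves of these windows is at most $RL_s(2k/n)^2=\mathrm o(\sqrt k)$. So across such a half, $Q_l$ falls by $(R+\mathrm o_P(1))\sqrt k$. Therefore $T_n(\varphi_1)\ge R/2-\mathrm o_P(1)$ whenever such a window is present.

**(b)** We make the order statistics reveal the time order within a few long windows. Put $p_1=1/2$. Given $p_s$, put $\varepsilon_s=p_s^s$. By the law of the iterated logarithm, there is $h_s$ such that a simple random walk exceeds $s\sqrt{h/\varepsilon_s}$ at some time $h\le h_s$ with probability greater than $1-1/s$. Choose a power of two $n_s$ sufficiently large in terms of $s$, $p_s$ and $h_s$. Put $L_s=\varepsilon_sn_s$ and $p_{s+1}=n_s^{-3}$.

Let $U_i$ be i.i.d. uniform. Say that $i$ has type $s$ if $p_{s+1}\le U_i<p_s$. Through a measure isomorphism, identify the fractional part of $U_i/p_{s+1}$ with $L_s$ independent uniform labels in $\mathbb R/\mathbb Z$.

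Activate each window $(t,t+L_s]$ independently with probability $s/n_s$. Its *family* consists of label number $i-t$ of each of its sites $i$ of type $s$. Different windows have disjoint families. If an active window has at least two such sites, alter the last label so that the family sums to zero. Let $X_i$ be the reciprocal of the altered $U_i$. Every proper subfamily remains i.i.d. uniform, so the stationary sequence $\{X_i\}$ has Pareto marginals.

*Mixing.* Deactivating all windows that cover $(0,j]$ or $(j,2j]$ makes $(X_i)_{i\le0}$ and $(X_i)_{i>2j}$ independent. Given the types and activations, this changes their joint law only if one of these windows was active and has no site of its type in $(0,2j]$. Hence

$$\beta(2j)\le6\sum_ss\varepsilon_s(1-p_s/2)^j=\mathrm O(j^{-a})\qquad\text{for every }a.$$

*The rule $\hat k$.* For $n=n_s$, take $K=2p_sn$ and $m=2^s$. Then (B1) holds with $p=4p_s$ and $g=\lceil p^{-1/2}\rceil$. The following hold w.h.p.:

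- The observations of type $s$ are the largest in the sample, number fewer than $K$, and have the same ranks as before the alteration.
- Some active window of length $L_s$ meets the sample.
- All such windows are disjoint, lie inside blocks, and contain more than $h_s$ sites of type $s$.

Almost surely, the minimal sets of labels summing to zero are the families of active windows. Each label number gives a position in its window. Thus $X_{(1)},\dots,X_{(K)}$ determine the values of type $s$ in each such window, together with their positions.

Among these windows, let $w$ be the one containing the largest value. Among its $h$ largest values, let $d_h$ be the number in the first half minus the number in the second half. Let $\hat h$ be the first $h\le h_s$ with $d_h\ge s\sqrt{h/\varepsilon_s}$, or $h_s$ if there is none. Put $\hat k=\hat h/\varepsilon_s$.

*Failure of the limit.* We may compute with the ranks of the unaltered $U_i$. Condition on the activations, on $w$, on the values outside $w$ and on the unordered values inside it. The order inside $w$ is then uniform. For $n_s$ large, $(d_h)_{h\le h_s}$ is arbitrarily close in law to a simple random walk, so $d_{\hat h}\ge s\sqrt{\hat k}$ w.h.p.

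Moreover, $\hat k$ is independent of the conditioning variables, which determine the block counts and window counts for every non-random $k$. Hence (3.10) holds. Chebyshev's inequality, summed over the active windows, shows that $w$ contains $\hat h+\mathrm O_P((s\hat h)^{1/2})$ exceedances. The counts in its two halves therefore differ by at least $(s-\mathrm o_P(1))\sqrt{\hat k}$. Thus $T_n(\varphi_1)\ge s/4-\mathrm o_P(1)$.

For all other $n$, take $\hat k=K=[\sqrt n]$ and $m=[n^\delta]$ with $\delta$ small. Corollary 1 gives $\Lambda_n\xrightarrow{P}0$ along these $n$ as well. □

**Proof of Theorem 3.** Choose $p\to0$ so slowly that $p\ge2K/n$ and $n^{-1}\sum_{j<n}\beta(j)=\mathrm o(p^2)$. With $g=\lceil p^{-1/2}\rceil$, we have $\eta\to0$. So (B1) holds whenever $m=\mathrm o(1/\eta)$.

The statistic and all its block rearrangements are functions of $X^*$. Under a law invariant under block permutations, $P(\hat p_n\le a)\le a$. Hence Lemma 1(a) gives (a).

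In (b), either statement forces $P(V=0)\to0$. The equivalence then follows from Lemmas 1(a) and 5. □
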